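\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\sloppy
\title{A direct approach to regularity\\ for Cosserat continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small \noindent{\bf Abstract.} We give a short proof of interior regularity
for minimizers of the Cosserat energy studied by Gastel. One explicit
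comparison map replaces the monotonicity formula, the blow-up and the analysis
of tangent maps. There are no singular points if $p\ge3$, or if $2\le p<3$ and
the elastic constants satisfy an explicit pinching condition, which includes
equal constants. For the remaining constants we prove only that the singular
set is $\HH^{3-p}$-null, which is less than Gastel's theorem asserts. We show
that the original proof has a gap for unequal constants, and we give a singular
example that minimizes the blow-up functional in each variable separately.
\\\strut\\
{\bf MSC 2020.} 58E20; 74G40; 74B20.}
\end{minipage}
\end{center}

\section{Introduction and statement of results}

In the Cosserat theory of elasticity, each point of a body carries an
orthonormal frame that can rotate independently of the deformation. If the body
occupies a bounded domain $\Omega\subset\R^3$, its state is a pair
$(\p,R)\in W^{1,2}(\Omega,\R^3)\times W^{1,p}(\Omega,SO(3))$, where $p\ge2$.
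We consider the energy
\[
 J(\p,R):=\int_\Omega\Big(|P(R^tD\p-I)|^2+|DR|^p+(\p-x)\cdot f+R\cdot M\Big)\,dx
\]
with exterior forces $f$ and moments $M$. The existence theory is due to Neff
\cite{Ne}. By a minimizer we mean a pair whose energy cannot be lowered by a
compactly supported change.

Following Gastel \cite{Ga}, the operator $P$ is made from constants
$\mu_1,\mu_c,\mu_2>0$ as
\[
 PA:=\sqrt{\mu_1}\,\big(\sym A-(\tr A)I\big)+\sqrt{\mu_c}\,\skw A
 +\sqrt{\mu_2}\,(\tr A)I .
\]
It is self-adjoint. With $A^\circ:=\sym A-\frac13(\tr A)I$, we have
\[
 |PA|^2=a\,|A^\circ|^2+b\,|\skw A|^2+\frac c3\,(\tr A)^2,
\]
where $a=\mu_1$, $b=\mu_c$ and $c=(3\sqrt{\mu_2}-2\sqrt{\mu_1})^2$. Equal
constants $\mu_1=\mu_c=\mu_2$ give $a=b=c$. We assume $a,b,c>0$, which is the
coercivity used throughout \cite{Ga}, and put
\[
 \lambda:=\min\{a,b,c\},\qquad
 \Lambda:=\max\Big\{\frac{a+b}2,\frac{2a+c}3\Big\}\ge\lambda .
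\]
For unit vectors $y,z$, the number $|P(y\otimes z)|^2$ equals
$\frac{a+b}2(1-(y\cdot z)^2)+\frac{2a+c}3(y\cdot z)^2$. Hence
\begin{equation}\label{ell}
 |PA|^2\ge\lambda|A|^2\ \text{ for all $A$},\qquad
 |PA|^2\le\Lambda|A|^2\ \text{ for $A$ of rank one.}
\end{equation}

The main theorem of \cite{Ga} assumes that $f$ is H\"older continuous and $M$
is continuous. It states that minimizers are of class
$C^{1,\mu}\times C^{0,\mu}$ outside a discrete set, for $\mu<\frac2p$ if
$f\equiv0$ and for $\mu<\frac1{2p}$ otherwise. It also states that this set is
empty if $p=2$ and the constants are equal, if $2<p\le\frac{32}{15}$, or if
$p\ge3$.

The proof there adapts the compactness method of Luckhaus \cite{Lu}, derives a
monotonicity formula, and reduces the problem by blow-up to minimizing
$p$-harmonic tangent maps into $S^3$. These are excluded by combining stability
with Bochner and Kato inequalities. The last step was improved in \cite{MM} and
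completed for all $p\in(2,3)$ by Mazowiecka, Mi\'skiewicz and Tokarczuk
\cite{MMT}. Li and Wang \cite{LW} treated stationary solutions with equal
constants.

Our proof needs none of these steps. The following theorem collects
Propositions~\ref{full} and~\ref{partial}.

\begin{theorem}[interior regularity for minimizers]\label{main}
Let $p\ge2$ and $a,b,c>0$, let $f$ and $M$ be bounded and measurable, and let
$(\p,R)$ be a minimizer of $J$. Then there is a relatively closed set
$\Sing(\p,R)\subset\Omega$ such that
\[
 (\p,R)\in C^{1,\mu}_\loc(\Omega\setminus\Sing(\p,R),\R^3)\times
 C^{0,\mu}_\loc(\Omega\setminus\Sing(\p,R),SO(3))
\]
for every $\mu\in(0,1)$. If $p<3$, then $\HH^{3-p}(\Sing(\p,R))=0$.
Moreover, $\Sing(\p,R)$ is empty in each of the following cases.

(i) $p\ge3$.

(ii) $2\le p<3$ and
\begin{equation}\label{pinch}
 (3-p)^2\Lambda<8\lambda .
\end{equation}
In particular, it is empty for every $p\ge2$ if $\mu_1=\mu_c=\mu_2$, or more
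generally if $\max\{a,b,c\}<8\min\{a,b,c\}$.
\end{theorem}

In cases (i) and (ii), this contains every assertion of Gastel's theorem, with
weaker assumptions on the data and better H\"older exponents. It also removes
the isolated singularities allowed there.

{\em We do not recover that theorem in full.} If $p<3$ and \eqref{pinch} fails,
we prove neither that the singular set is discrete, nor that it is empty for
$2<p\le\frac{32}{15}$. The argument in \cite{Ga} does not prove these
assertions either. Its monotonicity formula rests on a pointwise inequality
which is false unless $a=b=c$, as we show in Section~\ref{sect:ex}. (We refer
to the arXiv version. For stationary solutions, the lack of such a formula with
unequal constants is already noted in \cite{LW}.) We do not know whether the
two assertions are true.

The idea of the proof is the following. For $p<3$, the radially constant
extension of a map $g:S^2\to SO(3)$ has $p$-energy
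$\frac1{3-p}\int_{S^2}|Dg|^p$. We construct an extension that is cheaper by a
fixed factor, for every $g$. Comparison with it gives a differential inequality
for the energy of $R$ on balls, and H\"older continuity follows by integration.

Several ingredients have a history. Comparison on spheres goes back to Morrey
\cite{Mo}, and an extension that beats the radially constant one is used in
\cite{MM} for $p\ge2.961$. Averaging over conformal deformations of the target
is the method of Schoen and Uhlenbeck \cite{SU2}. Closest to our construction
is the work of X.~Li \cite{Li}, who subtracts Killing fields from the conformal
fields in the second variation of a harmonic map. Our Lemma~\ref{ext} is a
finite version of that correction, valid for arbitrary maps and for $2\le p<3$.
The decay estimate for $\p$ follows Piccinini and Spagnolo \cite{PS}.
Conditions like \eqref{pinch} are familiar from Koshelev's work \cite{Ko}.

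The paper has four more sections. Section~\ref{sect:ex} describes the
difficulty with unequal constants and is not needed for the proof of
Theorem~\ref{main}. Section~\ref{sect:ext} constructs the extension, and
Section~\ref{sect:full} deduces (i) and (ii). Section~\ref{sect:part} proves
partial regularity for arbitrary constants.

We use the following notation and facts. For $x\ne0$ we write $\nu:=x/|x|$,
$N:=\nu\otimes\nu$ and $T:=I-N$. We regard $S^3$ as the group of unit
quaternions. The covering $\pi:S^3\to SO(3)$, $\pi(q)y:=qy\bar q$, satisfies
$|D(\pi\circ q)|^2=8|Dq|^2$, and every smooth map $S^2\to SO(3)$ lifts to
$S^3$. Smooth maps are dense in $W^{1,p}(S^2,SO(3))$, by \cite{SU1} for $p=2$
and by the Sobolev embedding for $p>2$.

\section{A singular example for unequal constants}\label{sect:ex}

The monotonicity formula \cite[Lemma 5.1]{Ga} contains the term
\[
 Q:=|PA|^2-|P(AT)|^2=2\,P^2(AT)\cdot AN+|P(AN)|^2,\qquad A=R^tD\p ,
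\]
and asserts that $Q\ge0$. This sign is used to bound the blow-up sequences and
to show that their limits are radially constant. Since $AT$ and $AN$ can be
chosen independently, $Q\ge0$ holds for all $A$ only if the mixed term always
vanishes. For $\nu=e_3$, however,
\[
 P^2(e_1\otimes e_1)\cdot(e_3\otimes e_3)=\frac{c-a}3,\qquad
 P^2(e_3\otimes e_1)\cdot(e_1\otimes e_3)=\frac{a-b}2 .
\]
Thus $Q$ takes negative values unless $a=b=c$.

This does happen for solutions. The next example, modelled on De Giorgi's
\cite{DG}, concerns the functional obtained in the blow-up,
\[
 J_\infty(\p,R):=\int_{B^3}\big(|P(R^tD\p)|^2+|DR|^p\big)\,dx .
\]
We write $K$ for the matrix of $y\mapsto\nu\times y$.

\begin{proposition}[a separately minimizing singular pair]\label{example}
Let $p=2+2\alpha$ with $\alpha>0$ sufficiently small. There are $a,b,c>0$ such
that the pair
\[
 \p(x):=|x|^{-\alpha}\nu,\qquad R(x):=N+\alpha T+\sqrt{1-\alpha^2}\,K
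\]
has the following properties. The map $\p$ minimizes $J_\infty(\,\cdot\,,R)$
and $R$ minimizes $J_\infty(\p,\,\cdot\,)$, each for its boundary values, and
$Q<0$ on $B^3\setminus\{0\}$.
\end{proposition}

{\bf Proof.} Put $j:=\sqrt{1-\alpha^2}$, $m:=p\,(8-8\alpha)^\alpha$ and
\[
 s_1:=\frac{1+2\alpha m}{1-\alpha},\quad s_2:=m+\frac\alpha2,\quad
 a:=\frac{s_2-s_1}{2\alpha},\quad b:=\frac12,\quad c:=\frac{s_1+2s_2}\alpha .
\]
As $\alpha\searrow0$, we have $m\to2$, $\alpha a\to\frac12$ and
$\alpha c\to5$. With $r:=|x|$ and $F:=T-\alpha N$, we find
$D\p=r^{-1-\alpha}F$, $|DR|^2=8(1-\alpha)r^{-2}$ and
\[
 R^tF=-\alpha N+\alpha T-jK,\qquad P^2(R^tF)=s_1N+s_2T-\tfrac j2K .
\]
Hence the energy is finite, and $Q=-r^{-p}(2\alpha s_1+\alpha^2|PN|^2)<0$.
Moreover,
\[
 RP^2(R^tD\p)=r^{-1-\alpha}\big(s_1N+(\alpha m+\tfrac12)T+jmK\big).
\]
Its divergence is $r^{-2-\alpha}((1-\alpha)s_1-2\alpha m-1)\nu=0$, and there is
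no flux at the origin. By convexity, $\p$ minimizes $J_\infty(\,\cdot\,,R)$.

For any competitor $\widetilde R$, convexity also gives
$|D\widetilde R|^p-|DR|^p\ge\frac m2r^{-2\alpha}(|D\widetilde R|^2-|DR|^2)$.
We discard the radial derivative and work on each sphere. It then suffices to
show that $R|_{S^2}$ minimizes
\[
 \int_{S^2}\Big(\frac m2\,|Dg|^2+|P(g^tF)|^2\Big)
\]
among smooth $g:S^2\to SO(3)$. Write the imaginary part of a lift of $g$ as
$v=s\nu+w$ with $w$ tangent to $S^2$. Let $\nabla$ be the covariant derivative
on $S^2$. Then $|Dv|^2=|\nabla s-w|^2+2s^2+2s\dv w+|\nabla w|^2$, and an
integration by parts gives
\[
 \frac18\int_{S^2}|Dg|^2\ge\int_{S^2}|Dv|^2
 =\int_{S^2}\big(|\nabla s-2w|^2+|\nabla w|^2+2s^2-3|w|^2\big)
 \ge\int_{S^2}\big(2s^2-3|w|^2\big),
\]
with equality for $g=R$. So it remains to fix $\nu$ and to show that $R(\nu)$
minimizes the smooth function
\[
 G(g):=m\,(8s^2-12|w|^2)+|P(g^tF)|^2\qquad\text{on }SO(3).
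\]
By rotational symmetry, the choice of $\nu$ is irrelevant.

On the circle of rotations about $\nu$, the function $G$ depends only on the
cosine $k$ of the angle, and $8s^2=4(1-k)$. Its derivative at $k=\alpha$ is
$-4m+4s_2-2\alpha=0$. Since $G$ is invariant under conjugation by these
rotations, its gradient on the circle is tangent to the circle. Therefore
$R(\nu)$ and $R(\nu)^t$ are critical points of $G$ with the same value.

As $\alpha\searrow0$, the functions $\alpha G$ converge in $C^2$ to
$\frac12|(g^tT)^\circ|^2+\frac53(\tr g^tT)^2$. The limit vanishes exactly when
$g^tT$ is skew, that is, at $g=N\pm K$. Both minima are nondegenerate. Indeed,
an infinitesimal rotation with axis $\chi$ changes $\sym(g^tT)$ by
$\pm(\sym(\nu\otimes\chi)-(\chi\cdot\nu)I)$, which is nonzero for $\chi\ne0$.
For small $\alpha$, the minimum of $G$ is thus attained in one of two small
neighborhoods of $N\pm K$, each containing exactly one critical point. These
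critical points are $R(\nu)$ and $R(\nu)^t$.\qed

{\bf Remark.} Our proof of Theorem~\ref{main} varies only one of $\p$ and $R$
at a time, and it applies to $J_\infty$ as well. The example shows that no such
proof can exclude singularities for all constants and all
$p\in(2,\frac{32}{15}]$. We do not know whether the pair minimizes $J_\infty$
in both variables jointly.

\section{An extension that beats the cone}\label{sect:ext}

In this section, $2\le p<3$, and $\|\cdot\|$ is the norm of $L^p(S^2)$. We
begin with a standard consequence of the fact that the first nonzero eigenvalue
of $S^2$ is $2$.

\begin{lemma}[Poincar\'e inequality]\label{poin}
For $F\in C^1(S^2,\R^3)$, let $m(F)\in\R^3$ be the unique minimizer of
$m\mapsto\int_{S^2}|F-m|^{p/2+1}$. Then $m(F)$ is continuous under uniform
convergence of $F$, and
\[
 \|F-m(F)\|^2\le\frac{p^2}8\,\|DF\|^2 .
\]
\end{lemma}

{\bf Proof.} Continuity follows from uniqueness, since $m:=m(F)$ lies in the
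convex hull of $F(S^2)$. By minimality, $G:=|F-m|^{p/2-1}(F-m)$ has mean value
zero. Also $|DG|\le\frac p2|F-m|^{p/2-1}|DF|$. Hence
\[
 \|F-m\|^p=\int_{S^2}|G|^2\le\frac12\int_{S^2}|DG|^2
 \le\frac{p^2}8\,\|F-m\|^{p-2}\|DF\|^2 ,
\]
which is the assertion.\qed

\begin{lemma}[extension]\label{ext}
There is $\gamma=\gamma(p)>3-p$ such that every $g\in W^{1,p}(S^2,SO(3))$ is
the trace of some $u\in W^{1,p}(B^3,SO(3))$ with
\[
 \int_{B^3}|Du|^p\le\frac1\gamma\int_{S^2}|Dg|^p .
\]
The same holds with $S^3$ in place of $SO(3)$.
\end{lemma}

{\bf Proof.} By density and weak lower semicontinuity, we may assume that $g$
is smooth. After lifting, we may assume that it maps to $S^3$.

For $e\in S^3$, let $\Phi^e_s$ be the flow of the vector field $e-(e\cdot y)y$
on $S^3$. It consists of M\"obius transformations, and the conformal factor of
$\Phi^e_s$ at $y$ is
\[
 \ell(s,e\cdot y):=\big(\cosh s+(e\cdot y)\sinh s\big)^{-1}.
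\]
The mean value of $\ell(s,e\cdot y)^p$ over $e\in S^3$ does not depend on $y$,
and we call it $L(s)$. As $e\cdot y$ and $(e\cdot y)^2$ have mean values $0$
and $\frac14$, Taylor expansion gives
\begin{equation}\label{mean}
 L(s)=1-\frac p2\,s^2+\frac{p(p+1)}8\,s^2+O(|s|^3)
 =1-\frac{p(3-p)}8\,s^2+O(|s|^3).
\end{equation}
So the flow lowers the $p$-energy on average. We apply it with a parameter
depending on the radius, and use a rotation to reduce the radial derivative
that this creates.

Let $s\in C_c^\infty(0,1)$, and for $r\in(0,1]$ and $\omega\in S^2$ put
$v_r(\omega):=\Phi^e_{s(r)}(g(\omega))$. In terms of quaternions,
\[
 \bar v_r\,\partial_rv_r=s'(r)\,(\bar v_re-e\cdot v_r)=s'(r)\,F_r,
 \qquad F_r:=\im(\bar v_re),
\]
and $|DF_r|\le|Dv_r|$. We identify $\R^3$ with the imaginary quaternions and
solve the linear equation
\[
 q'(r)=-s'(r)\,m(F_r)\,q(r),\qquad q(1)=1 .
\]
Then $|q|\equiv1$, and we define
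\[
 u(r\omega):=v_r(\omega)\,q(r)\in S^3 .
\]
This map is $C^1$ away from the origin, radially constant near the origin, and
equal to $g$ on $S^2$. Since $\partial_ru=s'\,v_r\,(F_r-m(F_r))\,q$, we have
\[
 r^2|Du(r\,\cdot)|^2=|Dv_r|^2+r^2s'^2\,|F_r-m(F_r)|^2 .
\]
The triangle inequality in $L^{p/2}(S^2)$ and Lemma~\ref{poin} give
\[
 \int_{B^3}|Du|^p\le\int_0^1r^{2-p}\Big(1+\frac{p^2}8\,r^2s'^2\Big)^{p/2}
 \|Dv_r\|^p\,dr .
\]
Now $|Dv_r|=\ell(s(r),e\cdot g)\,|Dg|$. Averaging the right-hand side over $e$,
we find one $e$ for which
\[
 \int_{B^3}|Du|^p\le\kappa(s)\,\|Dg\|^p,\qquad
 \kappa(s):=\int_0^1r^{2-p}\Big(1+\frac{p^2}8\,r^2s'^2\Big)^{p/2}L(s(r))\,dr .
\]

It remains to choose $s$, independently of $g$, with $\kappa(s)<\frac1{3-p}$.
Take $\zeta\in C_c^\infty(\R)$ supported in $(-\infty,0)$ with
$\int\zeta^2=1$ and $\int\zeta'^2<\frac{(3-p)^2}4$, and let
$\eta(r):=r^{(p-3)/2}\zeta(\log r)$. Then
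\[
 \int_0^1r^{2-p}\eta^2\,dr=1,\qquad
 \int_0^1r^{4-p}\eta'^2\,dr=\int\zeta'^2+\frac{(3-p)^2}4<\frac{(3-p)^2}2 .
\]
By \eqref{mean},
\[
 \kappa(\eps\eta)=\frac1{3-p}
 +\eps^2\Big(\frac{p^3}{16}\int_0^1r^{4-p}\eta'^2\,dr-\frac{p(3-p)}8\Big)
 +O(\eps^3).
\]
The coefficient of $\eps^2$ is strictly less than
$\frac{p(3-p)}{32}(p^2(3-p)-4)$, and $p^2(3-p)\le4$. Hence
$\gamma:=1/\kappa(\eps\eta)$ exceeds $3-p$ for small $\eps>0$.\qed

\section{Energy decay and full regularity}\label{sect:full}

From now on, $(\p,R)$ is a minimizer as in Theorem~\ref{main}. We consider
balls $B_r=B_r(x_0)$ with $r\le1$ and closure in $\Omega$, and take $\nu$ and
$T$ with respect to $x_0$. Constants $C$ may depend on the data and on the
minimizer, and are locally uniform in $x_0$. We abbreviate
\[
 E(r):=\int_{B_r}(1+|D\p|^2),\qquad H(r):=\int_{B_r}|DR|^p .
\]

Minimality enters in two ways. Varying $\p$ gives
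\begin{equation}\label{el}
 \dv\sigma=\tfrac12f,\qquad\sigma:=RP^2(R^tD\p-I).
\end{equation}
Keeping $\p$ fixed, we get
\begin{equation}\label{cmp}
 H(r)\le\int_{B_r}|D\widetilde R|^p+CE(r)
\end{equation}
for every $\widetilde R\in W^{1,p}(B_r,SO(3))$ with the same trace as $R$.

We shall use two elementary tools. First, if $h\ge0$ is absolutely continuous
on $[0,r_0]$ and $\beta\ne\gamma$, then integrating $(r^{-\gamma}h)'$ shows that
\begin{equation}\label{ode}
 \gamma h\le rh'+Cr^\beta\ \text{ a.e.}\qquad\Longrightarrow\qquad
 h(r)\le Cr^{\min\{\beta,\gamma\}} .
\end{equation}
Second, Morrey's lemma says that a locally uniform bound
$H(r)\le Cr^{3-p+p\mu}$, with $0<\mu<1$, implies $R\in C^{0,\mu}_\loc$.

\begin{lemma}[decay for the deformation]\label{decphi}
We have $E(r)\le Cr^\beta$ for every $0<\beta<\beta_0:=\sqrt{8\lambda/\Lambda}$.
\end{lemma}

{\bf Proof.} Let $F:=D\p-R$ and $W(r):=\int_{B_r}\sigma\cdot F$. Since
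$\sigma\cdot F=|P(R^tF)|^2$, we have $E(r)\le CW(r)+Cr^3$. The matrix
$G:=\Lambda^{-1}(\sigma\nu)\otimes\nu$ has rank at most one, and $GT=0$. So
\eqref{ell} gives
\[
 \lambda|FT|^2\le|P(R^t(F-G))|^2
 =\sigma\cdot F-2\,\sigma\cdot G+|P(R^tG)|^2
 \le\sigma\cdot F-\Lambda^{-1}|\sigma\nu|^2 .
\]
With $\|\cdot\|$ now denoting the norm of $L^2(\partial B_r)$, this implies
\[
 2\sqrt{\lambda/\Lambda}\;\|\sigma\nu\|\,\|FT\|\le W'(r).
\]
Let $\p_r$ be the mean value of $\p$ on $\partial B_r$. For almost every $r$,
testing \eqref{el} with $\p-\p_r$ yields
\[
 W(r)=\int_{\partial B_r}\sigma\nu\cdot(\p-\p_r)
 -\int_{B_r}\Big(\sigma\cdot R+\tfrac12f\cdot(\p-\p_r)\Big).
\]
The sharp Poincar\'e inequality on the sphere gives
$\|\p-\p_r\|\le\frac r{\sqrt2}(\|FT\|+Cr)$. On the ball, we have
$\int_{B_r}|\p-\p_r|^2\le Cr^2E(r)$. Therefore
\[
 W\le\frac r{\beta_0}\,W'+Cr^2\sqrt{W'}+Cr^{3/2}\sqrt W+Cr^3 .
\]
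By Young's inequality, $\beta W\le rW'+Cr^3$ for each $\beta<\beta_0$. As
$\beta_0<3$, the assertion follows from \eqref{ode}.\qed

\begin{lemma}[differential inequality for the rotations]\label{decR}
If $2\le p\le3$, there is $\gamma\in(3-p,3)$ such that
$\gamma H(r)\le rH'(r)+CE(r)$ for almost every $r$.
\end{lemma}

{\bf Proof.} For almost every $r$, the restriction of $R$ to $\partial B_r$ is
in $W^{1,p}$, with $p$-energy at most $H'(r)$. If $p<3$, we rescale the
extension from Lemma~\ref{ext} and insert it into \eqref{cmp}. The constant
$\gamma$ may be decreased to make it less than $3$.

Let $p=3$, and let $\Pi$ be the nearest point projection to $SO(3)$. The
Sobolev embedding on the sphere gives $\osc_{\partial B_r}R\le C(rH'(r))^{1/3}$.
If $rH'(r)$ is below a small constant $\eps_1>0$, we take a value $R_0$ of $R$
on $\partial B_r$ and define
\[
 \widetilde R(x_0+t\omega):=\Pi\Big(R_0+\frac tr\,\big(R(x_0+r\omega)-R_0\big)\Big),
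 \qquad0\le t\le r,\ \omega\in S^2 .
\]
Its $3$-energy is at most $CrH'(r)$, and \eqref{cmp} applies. Otherwise,
$H(r)\le\eps_1^{-1}\|DR\|_{L^3(\Omega)}^3\,rH'(r)$. In both cases the
inequality holds for a small $\gamma>0$.\qed

To improve the H\"older exponent, we rewrite \eqref{el}. Let $Y$ be the
gradient of the Newtonian potential of $\frac12f$, so that $\dv Y=\frac12f$.
It is bounded and of class $C^{0,\mu}$ for all $\mu<1$. Then
\begin{equation}\label{lin}
 \dv(\cA\,D\p)=\dv(RP^2I+Y),\qquad\cA F:=RP^2(R^tF),
\end{equation}
and $\cA F\cdot F\ge\lambda|F|^2$.

\begin{lemma}[all H\"older exponents]\label{boot}
If $R$ is locally H\"older continuous on an open set $U\subset\Omega$, then
$(\p,R)\in C^{1,\mu}_\loc(U)\times C^{0,\mu}_\loc(U)$ for every $\mu\in(0,1)$.
\end{lemma}

{\bf Proof.} By Schauder's theorem \cite[Theorem 5.19]{GM}, a weak solution of
an elliptic system $\dv(\cA\,D\p)=\dv Z$ with $\cA,Z\in C^{0,\mu}_\loc$ is in
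$C^{1,\mu}_\loc$. So it suffices to prove the assertion for $R$, and we already
know that $E(r)\le Cr^3$ locally in $U$.

Let $v:B_r\to\R^{3\times3}$ minimize $\int_{B_r}|Dv|^p$, without constraint,
for the boundary values of $R$. Projection onto a convex set does not increase
the energy, so $|v-R(x_0)|\le\osc_{B_r}R$. At points of $SO(3)$, the derivative
$D\Pi$ is an orthogonal projection. Given $\delta>0$, we can therefore use
$\widetilde R=\Pi\circ v$ in \eqref{cmp} for all small $r$, and obtain
$H(r)\le(1+\delta)\int_{B_r}|Dv|^p+Cr^3$. By uniform convexity, as $p\ge2$,
\[
 \int_{B_r}|DR-Dv|^p\le C\Big(H(r)-\int_{B_r}|Dv|^p\Big)
 \le C\delta H(r)+Cr^3 .
\]
Uhlenbeck's theorem \cite{Uh} gives
$\sup_{B_{r/2}}|Dv|^p\le Cr^{-3}\int_{B_r}|Dv|^p$. Hence, for
$\theta\le\frac12$,
\[
 H(\theta r)\le C(\theta^3+\delta)H(r)+Cr^3 .
\]
Given $\tau<3$, choose $\theta$ with $2C\theta^3\le\theta^\tau$, and let
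$\delta:=\theta^3$. Iteration gives $H(r)\le Cr^\tau$, and Morrey's lemma
completes the proof.\qed

\begin{proposition}[full regularity]\label{full}
If $p\ge3$, or if \eqref{pinch} holds, then
$(\p,R)\in C^{1,\mu}_\loc(\Omega)\times C^{0,\mu}_\loc(\Omega)$ for every
$\mu\in(0,1)$.
\end{proposition}

{\bf Proof.} By Lemma~\ref{boot}, we need only show that $R$ is locally
H\"older continuous. For $p>3$, this is the Sobolev embedding. For $p\le3$, the
assumption says that $\beta_0>3-p$. Choose $\beta\in(3-p,\beta_0)$ different
from $\gamma$. Lemmas~\ref{decphi} and~\ref{decR} give
$\gamma H\le rH'+Cr^\beta$, so $H(r)\le Cr^{\min\{\beta,\gamma\}}$ by
\eqref{ode}. This exponent exceeds $3-p$, and Morrey's lemma applies.\qed

{\bf Remark.} For a minimizing $p$-harmonic map $B^3\to S^3$ with $2\le p<3$,
Lemma~\ref{ext} gives $\gamma H\le rH'$ directly. This reproves the H\"older
continuity obtained in \cite{SU2} and \cite{MMT} for those exponents.

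\section{Partial regularity for arbitrary constants}\label{sect:part}

Let $\Sing(\p,R)$ be the set of points having no neighborhood on which $R$ is
H\"older continuous. It is relatively closed, and Lemma~\ref{boot} gives the
regularity claimed in Theorem~\ref{main} on its complement. It remains to
estimate its size when \eqref{pinch} is not assumed.

\begin{proposition}[size of the singular set]\label{partial}
If $2\le p<3$, then $\HH^{3-p}(\Sing(\p,R))=0$.
\end{proposition}

{\bf Proof.} By Lemma~\ref{decR}, we have
$\gamma H(\rho)\le\rho H'(\rho)+CE(r)$ for almost every $\rho\le r$. Integration
gives, for $\theta\le\frac12$,
\begin{equation}\label{H}
 H(\theta r)\le\theta^\gamma H(r)+C_1E(r).
\end{equation}

For $E$, we freeze the coefficients in \eqref{lin}. That system has bounded
elliptic coefficients, and its right-hand side is the divergence of a bounded
field. The higher integrability theorem \cite[Chapter V]{Gi} provides $t>2$ with
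\[
 \Big(r^{-3}\int_{B_{r/2}}|D\p|^t\Big)^{2/t}\le Cr^{-3}E(r).
\]
Let $\cA_r$ be the mean value of $\cA$ on $B_r$. By Poincar\'e's inequality,
$r^{-3}\int_{B_r}|\cA-\cA_r|\le C(r^{p-3}H(r))^{1/p}$. Let $\psi$ solve
$\dv(\cA_rD\psi)=0$ in $B_{r/2}$ with the boundary values of $\p$. Testing with
$\p-\psi$, and using H\"older's inequality and the boundedness of $\cA$, we get
\[
 \int_{B_{r/2}}|D\p-D\psi|^2\le C\int_{B_{r/2}}|\cA-\cA_r|^2|D\p|^2+Cr^3
 \le C\big(r^{p-3}H(r)\big)^\delta E(r)+Cr^3,
\]
where $\delta:=(1-\frac2t)/p$. The interior estimate for constant coefficients
gives $\int_{B_{\theta r}}|D\psi|^2\le C\theta^3E(r)$. Hence
\begin{equation}\label{E}
 E(\theta r)\le C_2\Big(\theta^3+\big(r^{p-3}H(r)\big)^\delta\Big)E(r)+C_2r^3 .
\end{equation}

Fix $\theta\le\frac12$ with $3C_2\theta^3\le\theta^\gamma$, and put
\[
 L:=3C_1\theta^{-\gamma},\qquad L':=\frac{LC_2}{\theta^\gamma-\theta^3},\qquad
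 \Psi(r):=H(r)+LE(r)+L'r^3 .
\]
If $r^{p-3}\Psi(r)<\theta^{3/\delta}$, then \eqref{H} and \eqref{E} yield
$\Psi(\theta r)\le\theta^\gamma\Psi(r)$. Since $\gamma>3-p$, the smallness
condition then holds at radius $\theta r$ too, and iteration gives
$H(\rho)\le C\rho^\gamma$ for $\rho\le r$. The condition is open in the center
$x_0$, so Morrey's lemma shows that $x_0\notin\Sing(\p,R)$.

Consequently, every singular point $x_0$ satisfies
\[
 \liminf_{r\searrow0}\;r^{p-3}\int_{B_r(x_0)}\big(|D\p|^2+|DR|^p\big)>0 .
\]
For any integrable function in place of the integrand, the set of such points
is $\HH^{3-p}$-null \cite[Proposition 9.21]{GM}.\qed

\end{document}
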